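\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\FF{\mathbb{F}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\fh{\mathfrak{h}}
\def\cC{\mathcal{C}}
\def\cI{\mathcal{I}}
\def\cP{\mathcal{P}}
\def\cX{\mathcal{X}}
\def\tW{\widetilde{W}}
\def\Rre{R_{\mathrm{re}}}
\def\val{\mathrm{val}}
\def\len{\mathrm{len}}
\def\pos{\mathrm{pos}}
\def\fold{\mathrm{fold}}
\def\supp{\mathrm{supp}}
\def\Card{\mathrm{Card}}

\title{Combinatorics in affine flag varieties of Kac-Moody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Parkinson, Ram and Schwer indexed the points of the intersections $U^-vI\cap IwI$ in the affine flag variety of a finite dimensional group by labeled folded alcove walks. We prove their theorem for the loop group of an arbitrary split Kac-Moody group, where a walk has infinitely many steps. It holds whenever the translation part of $w$ lies in the Tits cone or its negative, and we show that it is false without this hypothesis. The same folding algorithm proves the Birkhoff decomposition conjectured by Bardy-Panse, H\'ebert and Rousseau. It also gives a positive formula for products in the Iwahori-Hecke algebra, which settles the conjectures of Muthiah and Pusk\'as on supports and on the Demazure product.
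\end{abstract}

\section{Introduction}

A \emph{Kac-Moody group} has root subgroups and a Weyl group, just as $SL_n$ does, and so one can attempt Gaussian elimination in its loop group. Once the Weyl group is infinite there are infinitely many entries to clear, and it is no longer evident that the elimination comes to an end.

Let $k$ be a field, $\FF=k((t))$, and $G_0$ a split Kac-Moody group with Weyl group $W_0$, coweight lattice $\fh_\ZZ$ and Tits cone $X$. The \emph{loop group} $G=G_0(\FF)$ contains the Iwahori subgroup $I$, an opposite Iwahori subgroup $I^-$, and the subgroups $U^\pm$ generated by the positive and by the negative root subgroups. The \emph{affine flag variety} is $G/I$. Put
$$\tW=W_0\ltimes\fh_\ZZ,\qquad \tW^\pm=\{w\in\tW\mid w(0)\in\pm X\},\qquad G^\pm=I\tW^\pm I.$$
Then
\begin{equation}
G=\bigsqcup_{v\in\tW}U^-vI\qquad\hbox{and}\qquad G^\pm=\bigsqcup_{w\in\tW^\pm}IwI,
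\end{equation}
and $G^\pm$ are semigroups, equal to $G$ only when $W_0$ is finite (see \cite{BKP}, \cite{BGR}). When $W_0$ is finite, the main theorem of Parkinson, Ram and Schwer \cite[Thm.\,7.1]{PRS} is a bijection
\begin{equation}\label{PRS}
\left\{\begin{matrix}\hbox{labeled folded paths of type $\vec w$}\\ \hbox{with end $v$}\end{matrix}\right\}
\longleftrightarrow U^-vI\cap IwI ,
\end{equation}
where $\vec w$ is a reduced word for $w$. Here and below, intersections of double cosets are regarded as subsets of $G/I$.

When $W_0$ is infinite there are no reduced words for $w$. In this paper we replace them by total orders on the inversion set of $w$, and we prove the following for every Cartan matrix, symmetrizable or not.
\begin{enumerate}
\item[(a)] The bijection \eqref{PRS} holds for all $w\in\tW^+\cup\tW^-$ and $v\in\tW$ (Theorem \ref{main}). For $w\in\tW^-$ it is given by the formula of \cite{PRS}, and there are finitely many cells, each of the form $k^a\times(k^\times)^b$. For the remaining $w\in\tW^+$ the cells have infinitely many coordinates, and our coordinates depend on choices.
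\item[(b)] It does not hold for all $w\in\tW$. For affine $SL_2$ the right side of \eqref{PRS} can be empty while the left side is not (Section \ref{example}).
\item[(c)] There are similar bijections with $I$ or $I^-$ in place of $U^-$ (Theorem \ref{two}). In particular $G^\pm\subseteq I^-\tW^\pm I$.
\item[(d)] Every product $T_xT_y$ in the Iwahori-Hecke algebra is a positive sum over folded paths (Theorem \ref{hecke}).
\end{enumerate}

The closest earlier work is the theory of Hecke paths, introduced by Gaussent and Rousseau \cite{GR} to describe the corresponding intersections in the loop Grassmannian. The structure constants of the Iwahori-Hecke algebra are known to be polynomials in $q$ \cite{BGR}, \cite{Mu1}. The conjecture that they lie in $\ZZ_{\ge0}[q-1]$ was proved in \cite{BR} for generic pairs $x,y$, which covers affine and strictly hyperbolic types. Statement (d) proves it for all pairs and all split groups; we do not treat the unequal parameters allowed in \cite{BR}. It also proves the conjectures of \cite{MP} on the support of $T_xT_y$ and on the Demazure product (see \cite{De} for work on affine $SL_2$).

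The inclusion in (c) is the Birkhoff decomposition conjectured in \cite{BHR}, following Muthiah \cite{Mu2}. Patnaik \cite{Pa} proved a version for completed groups of affine type. H\'ebert and Philippe \cite{HP2} defined $R$-polynomials for spherical $w$ and showed that they count the points of $I^-vI\cap IwI$ if the conjecture holds. Corollary \ref{Rpoly} counts these points unconditionally, for spherical and nonspherical $w$ alike.

The local folding rules are those of \cite{PRS} and \cite{BD}; see \cite{MNST} for other orientations in finite type. Our walks are modeled on Dyer's reflection orders \cite{Dy}. The essential outside ingredient is H\'ebert's theorem on the intersection of two apartments of a masure \cite{He1}.

\section{Loop groups and masures}

This section fixes notation and lists the facts that we quote. For Kac-Moody algebras see \cite{Kac}, for the groups see \cite{Ti} and \cite{Rem}, and for masures see \cite{GR}, \cite{Rou} and the account in \cite{He2}.

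\subsection{Roots and root subgroups}

Fix a Cartan matrix and a lattice $\fh_\ZZ$ of finite rank, with linearly independent simple coroots $\alpha_i^\vee\in\fh_\ZZ$ and linearly independent simple roots $\alpha_i\in\fh_\ZZ^*$. Let $\Rre$ be the set of real roots and $C\subseteq\fh_\RR$ the closed dominant chamber. The Tits cone $X=W_0C$ is convex. It consists of the points at which only finitely many $\alpha\in\Rre^+$ are negative.

An \emph{affine root} $\beta=\alpha+m\delta\in\Rre+\ZZ\delta$ is the function $x\mapsto\alpha(x)+m$ on $\fh_\RR$. Its \emph{direction} is $\bar\beta=\alpha$, its \emph{wall} is $H_\beta=\{\beta=0\}$, and its reflection is $s_\beta x=x-\beta(x)\bar\beta^\vee$. The group $\tW$ acts on $\fh_\RR$ by affine maps and hence on affine roots. Write $\bar w\in W_0$ for the linear part of $w$. Note that $\tW^-=(\tW^+)^{-1}$, and put
$$\Pi^\pm=\pm\Rre^++\ZZ\delta .$$

Let $G=G_0(\FF)$ be the Tits group, with torus $T$, elements $x_\alpha(f)$, and
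$$n_\alpha(f)=x_\alpha(f)x_{-\alpha}(-f^{-1})x_\alpha(f),\qquad n_i=n_{\alpha_i}(1).$$
We never use the completeness of $\FF$, so $\FF=k(t)$ would do equally well. Put $x_{\alpha+m\delta}(c)=x_\alpha(ct^m)$ and $\cX_\beta=\{x_\beta(c)\mid c\in k\}$. The group $N$ generated by $T$ and the $n_i$ maps onto $\tW$, with $\lambda(t^{-1})$ going to the translation $t_\lambda$. Let $H$ be the kernel. Choose representatives $n_v$ of $v\in\tW$ in the group generated by the $n_i$ and the $\lambda(t^{-1})$, so that $n_v\cX_\beta n_v^{-1}=\cX_{v\beta}$. We use the \emph{folding law}
\begin{equation}\label{law}
x_\alpha(f)=x_{-\alpha}(f^{-1})\,n_{-\alpha}(-f^{-1})\,x_{-\alpha}(f^{-1}),
\end{equation}
whose middle factor lies over $s_{\alpha+\val(f)\delta}$, and the standard factorization
\begin{equation}\label{Ui}
U^+=x_{\alpha_i}(\FF)\,U^i=U^i\,x_{\alpha_i}(\FF),\qquad\hbox{where}\quad U^i=U^+\cap n_iU^+n_i^{-1}.
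\end{equation}

\subsection{The masure}

The \emph{masure} of $G$ is a $G$-set $\cI$ containing $\fh_\RR$. We need two of its properties. The first is part of the construction \cite{Rou}. The second is \cite[Thm.\,3.6]{He1}, in the form given in axiom (MA2) of \cite{He2}.
\begin{enumerate}
\item[(M1)] $N$ is the stabilizer of $\fh_\RR$ and acts on it through $\tW$. The element $x_\alpha(f)$ fixes $x\in\fh_\RR$ if and only if $\alpha(x)+\val(f)\ge0$.
\item[(M2)] For $g\in G$ the set $\fh_\RR\cap g^{-1}\fh_\RR$ is a finite intersection of half spaces $\{\beta\ge0\}$, with $\beta$ an affine root. On this set $g$ agrees with an element of $N$.
\end{enumerate}
Suppose that $g$ fixes pointwise a nonempty open subset of $\fh_\RR$. By (M2), $g$ fixes every point of $\fh_\RR$ that it maps into $\fh_\RR$, and we may choose a \emph{finite} set $S(g)$ of affine roots with
\begin{equation}
\{x\in\fh_\RR\mid gx=x\}=\{x\in\fh_\RR\mid \beta(x)\ge0\hbox{ for all }\beta\in S(g)\}.
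\end{equation}
Each $u\in U^\pm$ fixes a translate of $\pm C$. Therefore
\begin{equation}\label{Ufacts}
S(u)\subseteq\Pi^\pm,\qquad\hbox{and each $U^\pm$-orbit meets $\fh_\RR$ at most once.}
\end{equation}

Let $\len(g)$ be the word length of $g$ in the generators $n_i^{\pm1}$, $x_{\alpha_i}(f)$ and the elements of $T$. The next lemma is the usual proof of the Iwasawa decomposition (compare \cite[Ch.\,8]{St}), carried out at all points of $\fh_\RR$ at once. Geometrically it is a form of H\'ebert's splitting of apartments.

\begin{lem}\label{iwasawa}
For $g\in G$ there is a finite set $F(g)$ of walls with the following property. For each closed chamber $P$ of the arrangement $F(g)$, and each sign,
$$g=unh,\qquad\hbox{with $u\in U^\pm$, $n\in N$, and $h$ a product of elements $x_\alpha(f)$ that each fix $P$.}$$
The directions of these walls lie in a finite set that depends only on $\len(g)$.
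\end{lem}

\begin{proof}
It suffices to treat $U^+$, since $x_{\alpha_i}(\FF)=n_ix_{-\alpha_i}(\FF)n_i^{-1}$ makes the other sign symmetric. We use induction on $\len(g)$, and show also that the image of $n$ in $W_0$ has length at most $\len(g)$. Left multiplication by $T$ or by $x_{\alpha_i}(f)$ needs no new wall, and $n_i^{-1}\in n_iT$. For $n_i$, write $u=u'x_{\alpha_i}(f)$ as in \eqref{Ui}, so that
$$n_ig\in U^+n_i\,x_{\alpha_i}(f)\,nh.$$
If $f\ne0$, cut $P$ by the wall of $\beta=n^{-1}(\alpha_i+\val(f)\delta)$. On the side $\beta\ge0$ move $x_{\alpha_i}(f)$ to the right of $n$. On the side $\beta\le0$ apply \eqref{law}, then move the first factor to the left of $n_i$ and the last factor to the right of $n$.
\end{proof}

\section{Alcoves and walks}

This section defines alcoves and walks for an arrangement of walls that need not be locally finite, and describes the subgroups attached to them.

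\subsection{Alcoves}

An \emph{alcove} is a set $A$ of affine roots that contains exactly one of $\pm\beta$ for each $\beta$, and such that any finitely many elements of $A$ are strictly positive at a common point. Thus $A$ selects a closed chamber $P_F(A)$ in each finite arrangement $F$ of walls. An affine root that is a nonnegative combination of elements of $A$ lies in $A$. The \emph{fundamental alcove} is
$$A_0=(\Rre^++\ZZ_{\ge0}\delta)\sqcup(-\Rre^++\ZZ_{>0}\delta).$$
It consists of the $\beta$ with $\beta(\epsilon\xi)>0$ for small $\epsilon>0$, where $\xi$ is any interior point of $C$.

Let $I_A$ be the group of elements of $G$ that fix some $P_F(A)$ pointwise. Then $H\subseteq I_A$, $vI_Av^{-1}=I_{vA}$, and, for $g$ fixing a nonempty open set,
\begin{equation}\label{IA}
g\in I_A\qquad\hbox{if and only if}\qquad S(g)\subseteq A.
\end{equation}
The \emph{Iwahori subgroup} is $I=I_{A_0}$, the fixer of the germ of $C$ at $0$. It is shown in \cite{He2} that this is the preimage of the Borel subgroup under evaluation at $t=0$, which is the definition in \cite{PRS}. Lemma \ref{iwasawa} and \eqref{Ufacts} give $G=\bigsqcup_{v\in\tW}U^\pm vI_A$. Define $\sigma^\pm_A(g)\in\tW$ by $g\in U^\pm\sigma_A^\pm(g)I_A$. Then
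\begin{equation}\label{sigma}
\hbox{$\sigma_A^\pm(g)$ depends on $A$ only through the chamber $P_{F(g)}(A)$.}
\end{equation}

Write $A\xrightarrow{\beta}A'$ if $A$ and $A'$ are alcoves with $A\setminus A'=\{\beta\}$. If $F$ contains $H_\beta$ then $P_F(A)$ and $P_F(A')$ share a facet on $H_\beta$. Taking $F$ to be stable under $s_\beta$ shows that $A'=s_\beta A$.

\begin{lem}\label{rankone}
If $A\xrightarrow{\beta}A'$ then $I_A=\bigsqcup_{c\in k}x_\beta(c)(I_A\cap I_{A'})$.
\end{lem}

\begin{proof}
By (M1), $\cX_\beta\subseteq I_A$ and $\cX_\beta\cap I_{A'}=1$, so the cosets lie in $I_A$ and are distinct. After conjugating we may assume that $\bar\beta=\alpha_i$. Let $g\in I_A$ and write $g=unh$ with $u\in U^+$, $n\in N$ and $h\in I_{A'}$. Let $F$ consist of $H_\beta$ and the walls of $S(g)$, $S(h)$ and $S(u)$, and let $E$ be the common facet of $P_F(A)$ and $P_F(A')$.

Since $g$ and $h$ fix $E$, \eqref{Ufacts} shows that $n$ and $u$ fix $E$. The roots in $S(u)$ are therefore nonnegative on $E$. None of them is $-\beta$, so $u\in I_A$. The element $n$ lies over $1$ or $s_\beta$. In the second case $nhn^{-1}\in I_A$, and $g=u(nhn^{-1})n$ gives $n\in I_A$, which is absurd. Hence $g\in uI_{A'}$.

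Write $u=x_{\alpha_i}(f)u'$ with $u'\in U^i$. The roots in $S(u')$ have directions in $\Rre^+\setminus\{\alpha_i\}$. Choose $\eta$ with $\alpha_i(\eta)=0$ and $\alpha_j(\eta)>0$ for $j\ne i$. For $x\in E$ and large $r$, the point $x+r\eta\in H_\beta$ is fixed by $u$ and by $u'$, hence by $x_{\alpha_i}(f)$. By (M1), $x_{\alpha_i}(f)\in x_\beta(c)(I_A\cap I_{A'})$ for some $c\in k$. It follows that $u'\in I_A$, and then $u'\in I_{A'}$ because $\beta\notin S(u')$. Thus $x_\beta(-c)g\in I_A\cap I_{A'}$.
\end{proof}

\subsection{Walks}

The \emph{inversion set} of $w\in\tW$ is $R(w)=A_0\setminus wA_0$. Its elements satisfy $\beta(0)\ge0\ge\beta(w(0))$, so
\begin{equation}\label{findir}
\hbox{$R(w)$ contains only finitely many roots of any given direction.}
\end{equation}
A \emph{walk} $\vec w$ is a total order on $R(w)$ such that
$$A_D=(A_0\setminus D)\cup(-D)\quad\hbox{is an alcove for every initial segment $D\subseteq R(w)$.}$$
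The elements of $R(w)$ are the \emph{steps} of the walk and the initial segments are its \emph{cuts}. We write ${<}\beta$ and ${\le}\beta$ for the cuts just before and just after $\beta$, so that $A_{<\beta}\xrightarrow{\beta}A_{\le\beta}$. When $W_0$ is finite a walk is the same thing as a reduced word.

Walks always exist. Choose interior points $\xi,\xi'$ of $C$, generic in the sense that the rational functions $\beta(\epsilon\xi)/\beta(w(\epsilon\xi'))$ of $\epsilon$, for $\beta\in R(w)$, are distinct. Then order the walls as they are met by the segment from $\epsilon\xi$ to $w(\epsilon\xi')$ when $\epsilon\to0^+$.

Fix a walk and put $I_D=I_{A_D}$, so that $I_\emptyset=I$ and $I_{R(w)}=wIw^{-1}$. For cuts $D\subseteq D'\subseteq D''$, \eqref{IA} gives
\begin{equation}\label{convex}
I_D\cap I_{D''}\subseteq I_{D'},
\end{equation}
\begin{equation}\label{exit}
\hbox{if $h\in I_D\setminus I_{D'}$ then $h\in I_{<\beta}\setminus I_{\le\beta}$ for some $\beta\in D'\setminus D$.}
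\end{equation}
In \eqref{exit}, $\beta$ is the first element of the finite set $S(h)\cap(D'\setminus D)$.

The Tits cone enters through the next two lemmas.

\begin{lem}\label{sector}
If $w\in\tW^\pm$ then $R(w)\subseteq s\Pi^\mp$ for some $s\in W_0$. Hence $R(w)\cap v\Pi^\pm$ is finite for every $v\in\tW$.
\end{lem}

\begin{proof}
Since $R(w)=-wR(w^{-1})$ we may assume that $\lambda=w(0)\in X$. Let $\xi$ be interior to $\bar wC$. If $\beta\in R(w)$ then $\bar\beta(\lambda+\epsilon\xi)<0$ for small $\epsilon>0$. Only finitely many real roots have strictly opposite signs at $\lambda$ and $\xi$, so a single $\epsilon$ serves for all $\beta$. Take $s$ with $\lambda+\epsilon\xi\in sC$. The second statement follows from \eqref{findir}, because only finitely many directions occur in $s\Pi^\mp\cap v\Pi^\pm$.
\end{proof}

\begin{lem}[Splicing]\label{splice}
Let $w\in\tW^+\cup\tW^-$, let $D$ be a cut of $\vec w$, and suppose that $gI_D=g'I_D$. Then there is $g''\in G$ with
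$$g''I_E=gI_E\ \hbox{ for all cuts $E\subseteq D$},\qquad g''I_E=g'I_E\ \hbox{ for all cuts $E\supseteq D$.}$$
\end{lem}

\begin{proof}
With $s$ and the sign as in Lemma \ref{sector}, put $U=sU^\pm s^{-1}$. Then $\cX_{-\beta}\subseteq U$ for every step $\beta$. Let $h=g'^{-1}g\in I_D$, and define $\sigma_E$ by $h\in U\sigma_EI_E$. By \eqref{sigma}, $\sigma_E$ is constant apart from jumps at finitely many steps. If $\sigma_{\le\beta}=1$ then Lemma \ref{rankone} gives $h\in U\cX_{-\beta}I_{<\beta}$, so $\sigma_{<\beta}=1$. As $\sigma_D=1$, we get $\sigma_E=1$ for all $E\subseteq D$.

In particular $h=uh'$ with $u\in U$ and $h'\in I$. If $h'\notin I_D$ then \eqref{exit}, Lemma \ref{rankone} and \eqref{law} give $\beta\in D$ and $c\ne0$ with $h'\in x_\beta(c)I_{\le\beta}\subseteq Us_\beta I_{\le\beta}$, contrary to $\sigma_{\le\beta}=1$. So $h'$ and $u$ lie in $I_D$. Since $S(u)\subseteq s\Pi^\pm$ contains no step, $u\in I_{R(w)}$. By \eqref{convex}, $g''=gh'^{-1}=g'u$ has the required property.
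\end{proof}

\section{Labeled folded paths}

This section attaches a point of $G/I$ to each labeled folded path. The three kinds of step and their labels are those of \cite[\S7]{PRS}.

Fix a walk $\vec w$, a starting point $z\in\tW$, and an \emph{orientation} $\Omega$, by which we mean one of the sets $\Pi^-$, $A_0$, $-A_0$. Given a finite set of steps, called \emph{folds}, put
$$v_D=zs_{\beta_1}\cdots s_{\beta_r},\qquad\hbox{where $\beta_1<\cdots<\beta_r$ are the folds in the cut $D$.}$$
These data form a \emph{folded path $p$ of type $\vec w$} if $v_{<\beta}\beta\notin\Omega$ for every fold $\beta$. The path passes through the alcoves $v_DA_D$, and its \emph{end} is $v_{R(w)}w$. A step $\beta$ that is not a fold is a \emph{positive crossing} if $v_{<\beta}\beta\in\Omega$ and a \emph{negative crossing} otherwise. Let $\pos(p)$ and $\fold(p)$ be the numbers of positive crossings and of folds.

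A \emph{labeling} of $p$ assigns to each step an element $c_\beta$, with only finitely many nonzero, where
$$c_\beta\in k\ \hbox{ at a positive crossing},\qquad c_\beta\in k^\times\ \hbox{ at a fold},\qquad c_\beta=0\ \hbox{ at a negative crossing}.$$
Every finitely supported function $R(w)\to k$ is a labeling of exactly one folded path starting at $z$. Let $\gamma_\beta$ be whichever of $\pm v_{<\beta}\beta$ lies in $\Omega$. For a labeled folded path $p$ with end $v$ put
\begin{equation}
u_D=\prod_{\beta\in D}x_{\gamma_\beta}(c_\beta)\qquad\hbox{and}\qquad \Phi(p)=u_{R(w)}\,vI,
\end{equation}
the product being taken in the order of the walk. Say that $g\in G$ \emph{follows} $p$ if $g\in u_Dv_DI_D$ for every cut $D$. In that case $g\in zI$ and $gwI=\Phi(p)$.

\begin{lem}\label{step}
Let $\beta$ be a step, $v\in\tW$, and $\gamma$ whichever of $\pm v\beta$ lies in $\Omega$. For $c\in k$ put $v[c]=vs_\beta$ if $v\beta\notin\Omega$ and $c\ne0$, and put $v[c]=v$ otherwise. There is a permutation $c\mapsto c'$ of $k$, fixing $0$, with
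$$n_vx_\beta(c')\in x_\gamma(c)\,n_{v[c]}H\cX_{-\beta}.$$
The cosets $x_\gamma(c)v[c]I_{\le\beta}$, for $c\in k$, are distinct, and they are all the cosets of $I_{\le\beta}$ that meet $vI_{<\beta}$.
\end{lem}

\begin{proof}
If $v\beta\in\Omega$, move $x_\beta(c')$ to the left of $n_v$. If $v\beta\notin\Omega$ and $c'\ne0$, apply \eqref{law} and move its first factor. The last statement now follows from Lemma \ref{rankone}.
\end{proof}

\begin{prop}\label{inject}
If $w\in\tW^+\cup\tW^-$ then every labeled folded path of type $\vec w$ starting at $z$ is followed by some $g$, and $\Phi$ is an injection from these paths into $zIwI$.
\end{prop}

\begin{proof}
The path with all labels zero is followed by $n_z$. Otherwise let $\beta$ be the last step with $c_\beta\ne0$. By induction some $g$ follows the path obtained by changing this label to $0$. Splice $g$ with $g'=u_{<\beta}n_{v_{<\beta}}x_\beta(c_\beta')$ at the cut ${<}\beta$. Since $H\cX_{-\beta}\subseteq I_E$ whenever $\beta\in E$, the resulting element follows $p$.

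Suppose that $g_1,g_2$ follow paths whose labels first differ at $\beta$. Then $g_1I_{\le\beta}\ne g_2I_{\le\beta}$ by Lemma \ref{step}, whereas $g_1I=g_2I$. By \eqref{convex}, $g_1I_D\ne g_2I_D$ for every cut $D$ containing $\beta$. The case $D=R(w)$ gives $g_1wI\ne g_2wI$.
\end{proof}

\section{The folding algorithm and the intersections $U^-vI\cap IwI$}

This section contains the main theorem. A walk need not have a first step, or a next step after a given one, so the algorithm jumps from one nonzero label to the next. This is made possible by \eqref{exit}.

Let $g\in zI$. Begin with $D_0=\emptyset$, $u_0=1$ and $v_0=z$, and suppose that
$$g=u_jn_{v_j}h_j,\qquad\hbox{with $h_j\in I_{D_j}$.}$$
If $h_j\in I_{R(w)}$, stop. Otherwise \eqref{exit} provides a step $\beta=\beta_{j+1}\notin D_j$ with $h_j\in I_{<\beta}\setminus I_{\le\beta}$. By Lemma \ref{step} there is a unique $c\ne0$ with $n_{v_j}h_j\in x_\gamma(c)v_j[c]I_{\le\beta}$.

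\smallskip\noindent
\emph{Case 1:} If $v_j\beta\in\Omega$ then $\beta$ is a positive crossing, and $v_{j+1}=v_j$.

\smallskip\noindent
\emph{Case 2:} If $v_j\beta\notin\Omega$ then $\beta$ is a fold, and $v_{j+1}=v_js_\beta$.

\smallskip\noindent
In both cases give $\beta$ the label $c$, give the steps passed over the label $0$, put $u_{j+1}=u_jx_\gamma(c)$, and let $D_{j+1}$ be the cut ${\le}\beta$. By \eqref{convex},
\begin{equation}\label{between}
g\in u_jv_jI_D\qquad\hbox{for all cuts $D$ from $D_j$ to ${<}\beta_{j+1}$.}
\end{equation}
If the algorithm stops then $g$ follows the labeled path that it has produced. Conversely, if $g$ follows $p$ then the algorithm produces $p$.

For the rest of this section take $\Omega=\Pi^-$ and $z=1$. Let $w\in\tW$ be arbitrary and $g\in I$. By \eqref{sigma} and Lemma \ref{step} the elements $v_D=\sigma^-_{A_D}(g)$ are those of an unlabeled folded path, and by \eqref{convex} the cosets $gI_D$ depend only on the point $gwI$. Let $\cC(p)$ be the set of points of $IwI$ that give the path $p$. Then
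\begin{equation}\label{cells}
U^-vI\cap IwI=\bigsqcup_p\cC(p)\qquad\hbox{for all $v,w\in\tW$,}
\end{equation}
where $p$ runs over the folded paths of type $\vec w$ with end $v$. (For straight segments in $\cI$, preordered or not, the analogous folding statement is in \cite{He2}.)

\begin{thm}\label{main}
Let $w\in\tW^+\cup\tW^-$, let $\vec w$ be any walk, and let $v\in\tW$. Let $\cP(\vec w)_v$ be the set of labeled folded paths of type $\vec w$ from $1$ to $v$ for the orientation $\Pi^-$. There is a bijection
$$\cP(\vec w)_v\longleftrightarrow U^-vI\cap IwI$$
which takes the labelings of $p$ onto $\cC(p)$. Two labelings of $p$ agree on a cut $D$ if and only if their images $gwI$ and $g'wI$, with $g,g'\in I$, satisfy $gI_D=g'I_D$.
\begin{enumerate}
\item[(a)] If $w\in\tW^-$ then $\Phi$ is such a bijection. There are finitely many folded paths with end $v$, and each has $\pos(p)<\infty$. For $k=\FF_q$,
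$$\Card(U^-vI\cap IwI)=\sum_pq^{\pos(p)}(q-1)^{\fold(p)}.$$
\item[(b)] If $w\notin\tW^-$ then $\pos(p)=\infty$ for every $p$, and the intersection is empty or infinite.
\end{enumerate}
\end{thm}

\begin{proof}
Put $\lambda=w(0)$. In Steps 1 and 2 we assume $w\in\tW^-$.

\smallskip\noindent
Step 1: \emph{The algorithm stops for every $g\in I$.} By \eqref{between} and \eqref{sigma}, the wall of each fold belongs to $F(g)$. Thus $v_j$ is eventually constant, and from then on $\beta_{j+1}\in R(w)\cap v_j^{-1}\Pi^-$. This set is finite by Lemma \ref{sector}. Together with Proposition \ref{inject} and its proof, this shows that $\Phi$ is a bijection with the stated properties. Lemma \ref{sector} also gives $\pos(p)<\infty$.

\smallskip\noindent
Step 2: \emph{Finitely many paths end at $v$.} The steps with $\bar\beta(\lambda)=0$ lie in the finite set $R(\bar w)$, and all other steps have $\bar\beta(\lambda)<0$. A fold at $\beta$ adds $-\bar\beta(\lambda)\,\bar v_{<\beta}\bar\beta^\vee$ to $\bar v_D\lambda$, and $\bar v_{<\beta}\bar\beta^\vee$ is a positive coroot. The sum of these increments is $\bar v\bar w^{-1}\lambda-\lambda$. This bounds the number of folds, and it confines $\bar v_{<\beta}\bar\beta$ to a finite set at each fold with $\bar\beta(\lambda)\ne0$. By \eqref{findir} there are finitely many choices for each fold, given the earlier ones. This proves (a).

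\smallskip\noindent
Step 3: \emph{Labels for $w\in\tW^+$.} Fix a folded path $p$. Proposition \ref{inject} shows that $\cC(p)\ne\emptyset$. A \emph{node} at $\beta$ is a coset $gI_{<\beta}$ with $g\in I$ and $gwI\in\cC(p)$, and we say that the point $gwI$ passes through it. Write a node as $uv_{<\beta}I_{<\beta}$ with $u\in U^-$. By Lemma \ref{step}, each point of $\cC(p)$ through this node satisfies
\begin{equation}\label{child}
gI_{\le\beta}=u\,x_{\gamma_\beta}(c)\,v_{\le\beta}I_{\le\beta}
\end{equation}
for a unique $c$, and $c$ is a permitted label for $\beta$. Every permitted label occurs: splice $g$ with $un_{v_{<\beta}}x_\beta(c')$, which gives a path with no folds after $\beta$, and then splice in the same way at each later fold of $p$.

Define the size of a point of $\cC(p)$ to be the least $\len(g)$ among the $g\in I$ that represent it. Well-order $\cC(p)$ so that the size is nondecreasing. Choose $u$ for each node. At a positive crossing, multiply $u$ on the right by an element of $\cX_{\gamma_\beta}$ so that the least point through the node has $c=0$. Now \eqref{child} assigns to each point of $\cC(p)$ a label at each step. By \eqref{convex} and \eqref{exit}, two points have the same labels on $D$ exactly when they have the same coset $gI_D$. In particular a point is determined by its labels.

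\smallskip\noindent
Step 4: \emph{A point has finitely many nonzero labels.} Let $gwI$ have a nonzero label at a positive crossing $\beta$. The least point through its node is $g'wI$ for some $g'\in I$ with $\len(g')\le\len(g)$. Then $h=g^{-1}g'\in I_{<\beta}\setminus I_{\le\beta}$. Choose the sign with $-\beta\in\Pi^\pm$. By Lemma \ref{rankone} and \eqref{law}, $\sigma^\pm(h)$ changes from $1$ to $s_\beta$ at this step, so $H_\beta\in F(h)$. Since $\len(h)\le2\,\len(g)$, Lemma \ref{iwasawa} and \eqref{findir} leave finitely many possibilities for $\beta$.

\smallskip\noindent
Step 5: \emph{Every labeling occurs.} Let the nonzero labels be at $\beta_1<\cdots<\beta_r$; these steps include all the folds. The least point of $\cC(p)$ has label $0$ before $\beta_1$. Among the points through its node at $\beta_1$ that have the prescribed label there, take the least. It is the least point through each of its later nodes, so its labels between $\beta_1$ and $\beta_2$ are $0$. Repeating this for $\beta_2,\ldots,\beta_r$ gives a point with the prescribed labels.

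\smallskip
Finally, let $w\in\tW^+\setminus\tW^-$. Infinitely many $\alpha\in\Rre^+$ have $\alpha(\lambda)\ge1$ and $\bar w^{-1}\alpha\in\Rre^+$, and each gives a step $-\alpha+\delta$. By Lemma \ref{sector}, all but finitely many steps of $p$ are positive crossings. This proves (b).
\end{proof}

\section{The intersections $IvI\cap zIwI$ and $I^-vI\cap IwI$}

This section treats the orientations $A_0$ and $-A_0$. Here \eqref{sigma} does not bound the number of folds directly, and we bound it by measuring highest weight vectors. Norms of such vectors are a classical tool of reduction theory, on which \cite{Pa} is also based.

\subsection{Heights}

Let $\Lambda\in\fh_\ZZ^*$ satisfy $\Lambda(\alpha_i^\vee)>0$ for all $i$. Such weights span $\fh_\RR^*$. The group $G$ acts on $M=M_\ZZ\otimes\FF$, where $M_\ZZ$ is the Kostant $\ZZ$-form of the simple integrable module with highest weight vector $\mathbf m_\Lambda$ (see \cite{Ti}, \cite{Rou}). For $0\ne\mathbf m\in M$ let $\supp(\mathbf m)$ be the set of affine functions $\nu+m\delta$ such that $t^m$ occurs in the component of $\mathbf m$ of weight $\nu$. Put
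$$\phi(\mathbf m,x)=\min\{\psi(x)\mid\psi\in\supp(\mathbf m)\}\qquad\hbox{and}\qquad\phi_g(x)=\phi(g^{-1}\mathbf m_\Lambda,x).$$
These are minima of finitely many affine functions of $x$. We have $\phi(n\mathbf m,nx)=\phi(\mathbf m,x)$ for $n\in N$. If $x_\alpha(f)$ fixes $x$ then neither it nor its inverse can decrease $\phi(\cdot,x)$, so it preserves this function. In the notation of Lemma \ref{iwasawa} for $U^+$, it follows that $\phi_g(x)=\Lambda(nx)$ for $x\in P$. Here $nx$ is the only point of $\fh_\RR$ in the orbit $U^+gx$. Therefore
\begin{equation}\label{H1}
\hbox{$\phi_g(x)$ depends only on $gx\in\cI$, and equals $\Lambda(gx)$ if $gx\in\fh_\RR$,}
\end{equation}
\begin{equation}\label{H2}
\Lambda\circ\sigma_A^+(g)\in\supp(g^{-1}\mathbf m_\Lambda)\qquad\hbox{for every alcove $A$.}
\end{equation}

Put $\|x\|=\sup_{r\in W_0}\Lambda(rx)$. This function is convex and $W_0$-invariant. For $x\in\fh_\ZZ$ it is finite exactly when $x\in X$, since a finite supremum is attained, and is attained at a dominant point. In that case $\nu(x)\le\|x\|$ for every weight $\nu$ of $M$.

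Following \cite{BHR}, consider the subgroup of $G_0(k(t))$ generated by the $\cX_\beta$ and the $k[t,t^{-1}]$-points of the torus. The \emph{opposite Iwahori subgroup} $I^-$ consists of those of its elements that fix the germ of $-C$ at $0$ in the masure of $G_0(k((t^{-1})))$. It contains $\cX_\gamma$ for $\gamma\in-A_0$. If $b\in I^-$ then \eqref{H2}, applied over $k((t^{-1}))$, gives $\Lambda\in\supp(b^{-1}\mathbf m_\Lambda)$. So if $x$ and $bx$ both lie in $\fh_\RR\subseteq\cI$, then $\Lambda(bx)=\phi_b(x)\le\Lambda(x)$. The same holds for $b^{-1}$ and for all $\Lambda$, whence $bx=x$. It follows that the double cosets $I^-vI$, $v\in\tW$, are distinct. By (M2) so are the double cosets $IvI$.

\subsection{Termination of the algorithm}

For alcoves write $A\preceq A'$ if $(A\setminus A')\cap v\Pi^+$ is finite for every $v\in\tW$. This relation is transitive and $\tW$-invariant. If $w\in\tW^+$ then Lemma \ref{sector} gives $A_D\preceq A_{D'}$ for all cuts $D\subseteq D'$, and in particular $A_0\preceq wA_0$. Moreover,
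\begin{equation}\label{middle}
\hbox{if $A\preceq A'\preceq A''$ then $A'\setminus(A\cup A'')$ is finite.}
\end{equation}
Indeed, if $\beta$ is in this set then either $\beta\in(A'\setminus A'')\cap\Pi^+$ or $-\beta\in(A\setminus A')\cap\Pi^+$.

\begin{thm}\label{two}
Let $w\in\tW^\pm$ and let $\vec w$ be any walk.
\begin{enumerate}
\item[(a)] Let $\Omega=A_0$, $z\in\tW$ and $v\in\tW^\mp$. Then $\Phi$ is a bijection from the labeled folded paths of type $\vec w$ from $z$ to $v$ onto $IvI\cap zIwI$.
\item[(b)] Let $\Omega=-A_0$. Then $\Phi$ is a bijection from the labeled folded paths of type $\vec w$ starting at $1$ onto $IwI$. Their ends lie in $\tW^\pm$, and those with end $v$ go onto $I^-vI\cap IwI$. In particular,
$$G^\pm\subseteq\bigsqcup_{v\in\tW^\pm}I^-vI.$$
\end{enumerate}
\end{thm}

\begin{proof}
We treat $w\in\tW^+$. For $w\in\tW^-$, replace $U^+$, $\Pi^+$ and $X$ by $U^-$, $\Pi^-$ and $-X$ in the definitions of $\phi_g$ and $\preceq$ and in Steps 1--3, and use lowest weight modules.

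By Proposition \ref{inject} and the disjointness of the double cosets, it suffices to show that the algorithm stops. In case (a) its input is $g\in zI$ with $gwI\subseteq IvI$, and in case (b) it is any $g\in I$. Put
$$\lambda=w(0),\qquad A_j=A_{D_j},\qquad e_j=v_j\lambda,\qquad o_j=v_j^{-1}(0),\qquad O_j=v_j^{-1}A_0.$$

\smallskip\noindent
Step 1: \emph{In case (a) $\|-e_j\|\le\|-v(0)\|<\infty$, and in case (b) $\|e_j\|\le\|\lambda\|<\infty$.}

In case (a) we have $g\lambda=b\,v(0)$ for some $b\in I$. Let $r\in W_0$ and put $h=n_ru_j^{-1}g$ and $\kappa=n_ru_j^{-1}b$. Since $\kappa$ fixes $0$ we have $\phi_\kappa(0)=0$. So every $\nu+m\delta\in\supp(\kappa^{-1}\mathbf m_\Lambda)$ has $m\ge0$. As $\sigma^+_{A_j}(h)=rv_j$, \eqref{H2} and \eqref{H1} give
$$\Lambda(re_j)\ge\phi_h(\lambda)=\phi_\kappa(v(0))\ge-\|-v(0)\|.$$

In case (b) let $\beta_{j+1}$ be a fold and put $\gamma=v_j\beta_{j+1}\in A_0$. Then $\gamma(0)\ge0\ge\gamma(e_j)$, so $e_{j+1}=s_\gamma e_j$ lies on the segment from $e_j$ to $s_{\bar\gamma}e_j$. Hence $\|e_{j+1}\|\le\|e_j\|$. In particular $v_jw\in\tW^+$.

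\smallskip\noindent
Step 2: \emph{For each $j$, only finitely many steps $\beta\notin D_j$ have $v_j\beta\in\Omega$.}

In case (a) such a step has $-\beta\in wA_0\setminus(A_0\cup O_j)$. By Step 1, $(v_jw)^{-1}\in\tW^+$, so $A_0\preceq wA_0\preceq O_j$ and \eqref{middle} applies.

In case (b) such a step lies in $A_j\setminus(O_j\cup wA_0)$, so by \eqref{middle} it suffices to show that $O_j\preceq A_j$. This is clear for $j=0$. If it holds for $j$ then $O_j\preceq A_{<\beta}\preceq A_{j+1}$, where $\beta=\beta_{j+1}$. This settles the case of a crossing. At a fold, $O_{j+1}=s_\beta O_j\preceq s_\beta A_{<\beta}=A_{j+1}$.

\smallskip\noindent
Step 3: \emph{If the algorithm does not stop then $o_j$ is eventually constant.}

By \eqref{sigma} the elements $\sigma_j=\sigma^+_{A_j}(g)$ form a finite set. From $g\in u_jv_jI_{A_j}$ we get
$$\tau_j=\sigma^+_{v_jA_j}(u_j),\qquad\hbox{where}\quad\tau_j=\sigma_jv_j^{-1}.$$
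By \eqref{H2}, $\Lambda(\tau_j(0))$ is an exponent of $t$ that occurs in $u_j^{-1}\mathbf m_\Lambda$. This vector is a polynomial in $t$ in case (a), and a polynomial in $t^{-1}$ in case (b). On the other hand $\tau_j(0)=\sigma_j\lambda-\bar\tau_je_j$. Therefore
\begin{align*}
0\le\Lambda(\tau_j(0))&\le\Lambda(\sigma_j\lambda)+\|-e_j\| &&\hbox{in case (a),}\\
0\ge\Lambda(\tau_j(0))&\ge\Lambda(\sigma_j\lambda)-\|e_j\| &&\hbox{in case (b).}
\end{align*}
By Step 1, $\Lambda(\tau_j(0))$ is bounded. This holds for a spanning set of weights $\Lambda$, so the lattice points $\tau_j(0)$ form a finite set. So do the points $o_j=\sigma_j^{-1}\tau_j(0)$.

A crossing does not move $o_j$, and a fold at $\beta$ moves it to $o_j-\beta(o_j)\bar\beta^\vee$. At every fold the number $\beta(o_j)=(v_j\beta)(0)$ is $\le0$ in case (a) and $\ge0$ in case (b). By Lemma \ref{sector} the coroots $s^{-1}\bar\beta^\vee$ all have the same sign. So $s^{-1}o_j$ is monotone in the dominance order, and thus $o_j=o$ for all $j\ge j_0$, say.

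\smallskip\noindent
Step 4: \emph{The algorithm stops.}

Suppose not. Let $j\ge j_0$, and suppose that $\beta=\beta_{j+1}$ has $\beta(o)\ne0$. Then $\beta$ is not a fold, so $v_j\beta\in\Omega$. The roots $v_j\beta$ and $v_{j_0}\beta$ have the same nonzero value at $0$, so $v_{j_0}\beta\in\Omega$ too. By Step 2 this happens for only finitely many $j$.

Hence there is $j_1$ such that $v_j\beta_{j+1}$ vanishes at $0$ for all $j\ge j_1$. The roots of $\Omega$ that vanish at $0$ form $\Rre^+$ in case (a) and $-\Rre^+$ in case (b). So the elements $u_{j_1}^{-1}u_j$, for $j\ge j_1$, all lie in $U^+$ or all lie in $U^-$. By \eqref{between} and \eqref{sigma}, the wall of each later fold belongs to the finite set $F(u_{j_1}^{-1}g)$. Thus $v_j$ is eventually constant, and Step 2 gives a contradiction.
\end{proof}

The semigroup $\tW^-$ is the one called $W_{\mathcal T}$ in \cite{MP} and $W^+$ in \cite{HP2}. Its \emph{Bruhat order} is generated by $s_\gamma x<x$ for $\gamma\in R(x)$, or equivalently by $x<xs_\beta$ when $\beta$ and $x\beta$ lie in $A_0$ and both elements lie in $\tW^-$. It is a partial order \cite{Mu1}, and its intervals are finite \cite[Cor.\,1.2]{HP1}.

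\begin{cor}\label{Rpoly}
Let $k=\FF_q$ and $v,w\in\tW^-$. Then $I^-vI\cap IwI$ is finite, and
$$\Card(I^-vI\cap IwI)=\sum_pq^{\pos(p)}(q-1)^{\fold(p)},$$
a finite sum over the folded paths of type $\vec w$ from $1$ to $v$ for the orientation $-A_0$.
\end{cor}

\begin{proof}
A path with folds $\beta_1<\cdots<\beta_r$ is determined by the elements $s_{\beta_1}\cdots s_{\beta_j}w$. These lie in $\tW^-$ by Theorem \ref{two}(b), and the condition on folds makes them a strictly decreasing chain from $w$ to $v$. So there are finitely many paths. Each has $\pos(p)<\infty$ by Step 2 above.
\end{proof}

\section{Products in the Iwahori-Hecke algebra}

This section applies Theorem \ref{two}(a) to the Hecke algebra of \cite{BKP} and \cite{BGR}. We use the sign convention of \cite{BKP} and \cite{MP}. The convention of \cite{BGR} and \cite{BR} is obtained from it by the map $g\mapsto g^{-1}$.

Let $k=\FF_q$. The Iwahori-Hecke algebra has as a basis the characteristic functions $T_x$ of the double cosets $IxI$, $x\in\tW^-$, and
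$$T_xT_y=\sum_zc_{x,y}^zT_z,\qquad\hbox{where}\quad c_{x,y}^z=\Card(IxI\cap zIy^{-1}I).$$
This intersection is empty unless $z\in\tW^-$, because $G^-$ is a semigroup. Put
$$\Gamma=R(x^{-1})\cap R(y)\qquad\hbox{and}\qquad d=\Card(\Gamma).$$
The set $\Gamma$ is $\mathrm{Inv}(x)\cap\mathrm{Inv}(y^{-1})$ in the notation of \cite{MP}, where it is shown to be finite. Its finiteness is also the case $yA_0\preceq A_0\preceq x^{-1}A_0$ of \eqref{middle}.

\begin{thm}\label{hecke}
Let $x,y\in\tW^-$ and let $\vec w$ be a walk to $w=y^{-1}$. Then
\begin{equation}\label{product}
T_xT_y=\sum_pq^{\pos(p)}(q-1)^{\fold(p)}\,T_{z(p)},
\end{equation}
where $p$ runs over the folded paths of type $\vec w$, for the orientation $A_0$, with end $x$ and arbitrary starting point $z(p)$. There are at most $2^d$ such paths, and each has $\pos(p)+\fold(p)\le d$. Consequently, with the $c_{x,y}^z$ regarded as polynomials in $q$:
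\begin{enumerate}
\item[(a)] $c_{x,y}^z\in\ZZ_{\ge0}[q-1]$, and it is nonzero for at most $2^d$ elements $z$.
\item[(b)] If $c_{x,y}^z\ne0$ then $z\ge xy$. Also $c_{x,y}^{xy}=q^d$, and $c_{x,y}^{xs_\gamma y}\ne0$ for all $\gamma\in\Gamma$.
\item[(c)] If $\Gamma=\emptyset$ then $T_xT_y=T_{xy}$. If $\Gamma=\{\gamma\}$ then $T_xT_y=qT_{xy}+(q-1)T_{xs_\gamma y}$.
\item[(d)] There is a unique $x\star y\in\tW^-$ with $T_xT_y\equiv\pm T_{x\star y}$ modulo $q$, and $\star$ is associative.
\end{enumerate}
\end{thm}

\begin{proof}
Call a step $\beta$ of a path \emph{active} if it is a fold or a positive crossing. This is equivalent to $v_{\le\beta}\beta\in A_0$. So the paths with end $x$ can be built backwards from $v_{R(w)}=xy$, with a free choice between folding and crossing at each active step. For $v\in\tW$ and a cut $D$ put
$$a(v,D)=\Card(D\cap v^{-1}A_0).$$
The map $\beta\mapsto-y\beta$ takes $R(w)\cap(xy)^{-1}A_0$ onto $\Gamma$, so $a(xy,R(w))=d$. We claim that
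\begin{equation}\label{decrease}
a(vs_\beta,{<}\beta)\le a(v,{<}\beta)\qquad\hbox{if $\beta$ is a step with $v\beta\in A_0$.}
\end{equation}
Let $O=v^{-1}A_0$, so that $\beta\in O$, and let $\gamma<\beta$ be a step in $s_\beta O\setminus O$. Write $s_\beta\gamma=\gamma+m\beta$. If $m\le0$ then $\gamma$ is a nonnegative combination of $s_\beta\gamma$ and $\beta$, and so lies in $O$, which it does not. Hence $m>0$ and $s_\beta\gamma\in A_0$. Since $\gamma\notin A_{\le\beta}=s_\beta A_{<\beta}$, we have $s_\beta\gamma\notin A_{<\beta}$. Thus $s_\beta\gamma$ is a step before $\beta$, and it lies in $O\setminus s_\beta O$. This injection proves \eqref{decrease}.

By \eqref{decrease}, the number $a(v_D,D)$ drops by at least one as we go back through an active step, whichever choice is made. So the paths are the leaves of a binary tree of depth at most $d$. Counting labelings in Theorem \ref{two}(a) now gives \eqref{product} for every prime power $q$, and (a) follows.

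If $p$ has folds $\beta_1<\cdots<\beta_r$ then $z(p)=xys_{\beta_r}\cdots s_{\beta_1}$. Each partial product $xys_{\beta_r}\cdots s_{\beta_j}$ is the starting point of a path with end $x$, so it lies in $\tW^-$. These products increase strictly in the Bruhat order as factors are added, because folds are active. Hence $z(p)>xy$ unless $p$ is the path without folds, which has $\pos(p)=d$. For $\gamma\in\Gamma$, the path whose only fold is $-y^{-1}\gamma$ starts at $xs_\gamma y$. This proves (b) and (c).

Exactly one path has $\pos(p)=0$, namely the one that folds at every active step. Its starting point is $x\star y$. The associativity of $\star$ follows from that of the algebra.
\end{proof}

\begin{remark}
Parts (a)--(c) contain the main conjecture of \cite{MP}, and (d) is \cite[Conj.\,7.3]{MP}. The sign in (d) is $(-1)^{\fold(p)}$ for the path just described. The sign $(-1)^{\ell(x)+\ell(y)}$ printed in \cite{MP} needs a correction by $\ell(x\star y)$, as the case $x=y=s_i$ already shows.
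\end{remark}

\section{An example}\label{example}

We show that Theorem \ref{main} fails outside $\tW^+\cup\tW^-$, over every field $k$. Let $G_0$ be affine $SL_2$, with simple roots $\alpha$ and $\theta-\alpha$, where $\theta$ is the null root. The affine roots are $\pm\beta_{n,m}$, where
$$\beta_{n,m}=-\alpha+n\theta+m\delta,\qquad\hbox{and}\qquad s_{\beta_{a,b}}\beta_{n,m}=-\beta_{2a-n,\,2b-m}.$$
Let $w=t_{\alpha^\vee}$. Then $\alpha^\vee\notin\pm X$, and $R(w)$ consists of three blocks,
$$\{\beta_{n,0}\mid n\ge1\},\qquad\{\beta_{n,1}\mid n\in\ZZ\},\qquad\{\beta_{n,2}\mid n\le0\}.$$
Let $\vec w$ run through the blocks in this order, with $n$ increasing in each block. This is a walk: it is the order in which the walls are met along the line $\theta=\epsilon$, as $\alpha$ goes from $\epsilon/2$ to $2+\epsilon/2$ and $\epsilon\to0^+$. Let $\vec w'$ be the same order with the middle block reversed. This is also a walk, since its new cuts are realized along the line $\theta=-\epsilon$, $\frac12\le\alpha\le\frac32$. We claim that
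\begin{equation}\label{counter}
\cP(\vec w)_v\ne\emptyset\qquad\hbox{and}\qquad U^-vI\cap IwI=\emptyset,\qquad\hbox{for}\quad v=s_{\beta_{1,1}}s_{\beta_{2,1}}w.
\end{equation}

\smallskip\noindent
Step 1: For $y\in\tW$ there is an integer $L(y)$ such that $y\beta_{n,m}\in\Pi^-$ exactly when $n\le L(y)$. We have
$$L(1)=0\qquad\hbox{and}\qquad L(ys_{\beta_{a,b}})=2a-1-L(y).$$
A path with $v_{<\beta}=y$ may fold at $\beta=\beta_{a,b}$ exactly when $a>L(y)$. The fold then raises $L$ by the positive odd number $2(a-L(y))-1$.

\smallskip\noindent
Step 2: Along $\vec w$ we may fold at $\beta_{1,1}$, which gives $L=1$, and then at $\beta_{2,1}$, which gives $L=2$. So $\cP(\vec w)_v\ne\emptyset$ and $L(vw^{-1})=2$.

\smallskip\noindent
Step 3: By Step 1, a folded path from $1$ to $v$, along any walk to $w$, has exactly two folds. The first is at some $\beta_{1,b}$ and the second at some $\beta_{2,b'}$. Now
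$$s_{\beta_{1,b}}s_{\beta_{2,b'}}(0)=(2b'-b)(\theta-\alpha)^\vee-b'(2\theta-\alpha)^\vee,$$
and these two coroots are linearly independent. Hence $b=b'=1$.

\smallskip\noindent
Step 4: In $\vec w'$ the step $\beta_{2,1}$ comes before $\beta_{1,1}$, so no folded path of type $\vec w'$ goes from $1$ to $v$. The decomposition \eqref{cells} holds for every $w\in\tW$ and every walk. Applied to $\vec w'$ it gives $U^-vI\cap IwI=\emptyset$, which proves \eqref{counter}.

\begin{thebibliography}{MNST}

\bibitem[BGR]{BGR} N.\ Bardy-Panse, S.\ Gaussent and G.\ Rousseau, \emph{Iwahori-Hecke algebras for Kac-Moody groups over local fields}, Pacific J.\ Math.\ \textbf{285} (2016), arXiv:1412.7503.

\bibitem[BHR]{BHR} N.\ Bardy-Panse, A.\ H\'ebert and G.\ Rousseau, \emph{Twin masures associated with Kac-Moody groups over Laurent polynomials}, Ann.\ Represent.\ Theory \textbf{2} (2025), 281--353.

\bibitem[BR]{BR} N.\ Bardy-Panse and G.\ Rousseau, \emph{On structure constants of Iwahori-Hecke algebras for Kac-Moody groups}, arXiv:1909.10927.

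\bibitem[BD]{BD} Y.\ Billig and M.\ Dyer, \emph{Decompositions of Bruhat type for the Kac-Moody groups}, Nova J.\ Algebra Geom.\ \textbf{3} (1994), 11--31.

\bibitem[BKP]{BKP} A.\ Braverman, D.\ Kazhdan and M.\ Patnaik, \emph{Iwahori-Hecke algebras for $p$-adic loop groups}, Invent.\ Math.\ \textbf{204} (2016), arXiv:1403.0602.

\bibitem[De]{De} L.\ Dean, \emph{The quantum Bruhat graph for $\widehat{SL}_2$ and double affine Demazure products}, arXiv:2411.14170.

\bibitem[Dy]{Dy} M.\ Dyer, \emph{Hecke algebras and shellings of Bruhat intervals}, Compositio Math.\ \textbf{89} (1993), 91--115.

\bibitem[GR]{GR} S.\ Gaussent and G.\ Rousseau, \emph{Kac-Moody groups, hovels and Littelmann paths}, Ann.\ Inst.\ Fourier \textbf{58} (2008), 2605--2657.

\bibitem[He1]{He1} A.\ H\'ebert, \emph{A new axiomatics for masures II}, Adv.\ Geom.\ \textbf{22} (2022), arXiv:2101.05485.

\bibitem[He2]{He2} A.\ H\'ebert, \emph{Masures associated with split Kac-Moody groups over valued fields}, arXiv:2604.15943.

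\bibitem[HP1]{HP1} A.\ H\'ebert and P.\ Philippe, \emph{Quantum roots for Kac-Moody root systems and finiteness properties of the Kac-Moody affine Bruhat order}, arXiv:2405.12559.

\bibitem[HP2]{HP2} A.\ H\'ebert and P.\ Philippe, \emph{On affine Kazhdan-Lusztig $R$-polynomials for Kac-Moody groups}, arXiv:2410.04872.

\bibitem[Kac]{Kac} V.\ Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem[MNST]{MNST} E.\ Mili\'cevi\'c, Y.\ Naqvi, P.\ Schwer and A.\ Thomas, \emph{A gallery model for affine flag varieties via chimney retractions}, Transform.\ Groups \textbf{29} (2024).

\bibitem[Mu1]{Mu1} D.\ Muthiah, \emph{On Iwahori-Hecke algebras for $p$-adic loop groups: double coset basis and Bruhat order}, Amer.\ J.\ Math.\ \textbf{140} (2018), arXiv:1502.00525.

\bibitem[Mu2]{Mu2} D.\ Muthiah, \emph{Double-affine Kazhdan-Lusztig polynomials via masures}, preprint, 2019.

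\bibitem[MP]{MP} D.\ Muthiah and A.\ Pusk\'as, \emph{Pursuing Coxeter theory for Kac-Moody affine Hecke algebras}, arXiv:2406.14447.

\bibitem[PRS]{PRS} J.\ Parkinson, A.\ Ram and C.\ Schwer, \emph{Combinatorics in affine flag varieties}, J.\ Algebra \textbf{321} (2009), arXiv:0801.0709.

\bibitem[Pa]{Pa} M.\ Patnaik, \emph{Local Birkhoff decompositions for loop groups and a finiteness result}, preprint, 2024.

\bibitem[Rem]{Rem} B.\ R\'emy, \emph{Groupes de Kac-Moody d\'eploy\'es et presque d\'eploy\'es}, Ast\'erisque \textbf{277} (2002).

\bibitem[Rou]{Rou} G.\ Rousseau, \emph{Groupes de Kac-Moody d\'eploy\'es sur un corps local, II.\ Masures ordonn\'ees}, Bull.\ Soc.\ Math.\ France \textbf{144} (2016), 613--692.

\bibitem[St]{St} R.\ Steinberg, \emph{Lectures on Chevalley groups}, Yale University, 1967.

\bibitem[Ti]{Ti} J.\ Tits, \emph{Uniqueness and presentation of Kac-Moody groups over fields}, J.\ Algebra \textbf{105} (1987), 542--573.

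\end{thebibliography}
\end{document}
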